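# WAVE-PACKET EXPANSION AND THE ENDPOINT LAW OF PERTURBATIVE COLOR TRANSPARENCY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impact-parameter factorization has been applied to color transparency with a filter that freezes the quark separations. We include the expansion of the outgoing state and solve the problem to all orders in rescattering, for pions and protons. At large $Q^2$ and $A$ the transparency tends to an explicit function of $A^{2/3}/Q^2$. The endpoint of the distribution amplitude fixes how this function approaches unity. For the pion we derive the quantum diffusion law together with its coefficient. For the proton we find an additional logarithm. The effective attenuation cross section in nuclear matter falls like $1/Q$.

## 1 Introduction

Color transparency tests whether a hard exclusive reaction selects small hadrons [1]. The experimental record is divided. The transparency ratio rises in pion electroproduction [2], but is flat in $^{12}$C$(e,e'p)$ up to $Q^2=14.2$ GeV$^2$ [3]. To interpret either result one must know how fast the ratio should rise when short distances do dominate.

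Ralston, Jain, Kundu and Samuelsson [4,5] calculated the ratio in impact-parameter factorization [6]. They found numerically that central distribution amplitudes give a steeper rise than endpoint-peaked ones, and that the effective cross section $\sigma_{eff}$ decreases with $Q^2$. Their filter depends on the quark separation at the hard vertex, but not on the hadron momentum. It therefore omits spreading between rescatterings, and leads to the scaling variable $Q^2/A^{1/3}$ of Pire and Ralston [7]. The recent holographic estimate of the onset [8] also rests on the size at the vertex.

Expansion has its own literature. The quantum diffusion model [9] takes a cross section that grows linearly with distance, with a slope set by a parameter $\Delta M^2$. Hadronic sum rules relate the growth to an assumed mass spectrum [10]. Oscillator models have been solved for $\sigma\propto b^2$ [11], and their $x$-dependent version has been used numerically for vector mesons [12].

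The origin of linear growth remains unsettled. Caplow-Munro and Miller [13] work to first order in rescattering, set the endpoints aside, and obtain growth that starts quadratically. Yu, Choi and Kong [14] find that the pion data favor linear growth, but argue that no weighting of quadratically expanding configurations can produce it. Hoyer *et al* [15] argued qualitatively that endpoint regions spoil transparency.

Here we join the hard scattering to the expansion analytically. For a hadron of momentum $P$ crossing a length $L$ of matter of density $\rho$, with $\sigma(b)\simeq kb^2$ at small $b$, the controlling variable is $\lambda=k\rho L^2/P$. We obtain the transparency $T(\lambda)$ as an explicit integral over momentum fractions. A pion distribution amplitude that vanishes like $x^a$, with $0<a<2$, gives $1-T\propto\lambda^a$. The proton gives $1-T\propto\lambda\ln(1/\lambda)$. The coefficients are calculated in both cases.

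Several ingredients are borrowed. Writing a Dyson series as an average over random kicks is a standard device [16]. The combination $\rho L^2/P$ already occurs in [9]. It is also familiar from the theory of radiation in matter [17], together with the hyperbolic cosine that appears below. To our knowledge, the three-quark scaling limit, its error bound and the endpoint laws are new. All results hold within the propagation equation (4), and their limitations are collected at the end.

## 2 The Method

We begin with free space. The outgoing hadron has $n=2$ or $3$ massless valence quarks, with momentum fractions $x_i$ and transverse positions $b_i$ obeying $\sum x_ib_i=0$. We write $\bar x=1-x$. The momentum $P$ in the nuclear rest frame is proportional to $Q^2$; for knockout of a particle of mass $m$, $P\simeq Q^2/2m$. Normalized to unity, the free amplitude is

$$1=\int dx\,db\;S_Q(x,b)\,\psi_0(x,b),\qquad \psi_0=\exp\Big(-\tfrac12\kappa^2\sum_i x_ib_i^2\Big).\tag{1}$$

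Here $\psi_0$ is the transverse part of the final wave function. The source $S_Q$ contains all other factors and need not be positive.

By short-distance dominance we mean that, with $r=Qb$,

$$Q^{-2(n-1)}S_Q(x,r/Q)\to S_\infty(x,r)\quad\text{in }L^1(dx\,dr).\tag{2}$$

Then $w(x)=\int dr\,S_\infty$ is the collinear integrand of Lepage and Brodsky ($LB$) [18], normalized to $\int w\,dx=1$.

For the pion kernel of [6], Eq. (2) follows by dominated convergence, with
$$S_\infty\propto\phi(x)\int dy\,\phi(y)K_0(\sqrt{xy}\,r),\qquad w\propto\phi(x)/x .$$
The proton kernel is treated in the same way, term by term. Factors that tend to one at fixed $x,y,r$, and are bounded by powers of logarithms of these variables, do not affect Eq. (2). The Sudakov factor and the running of an infrared-frozen coupling are of this type. We hold the distribution amplitude $\phi$ fixed.

In a nucleus the amplitude and the transparency for a given production point are

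$$M=\int dx\,db\;S_Q\,\psi_0\,f_A,\qquad T=|M|^2 .\tag{3}$$

The nuclear ratio $T_A$ is the average of $T$ over production points. References [4,5] use the eikonal filter $f_A=\exp(-\frac12\sigma\int\rho\,dz)$. We instead propagate the state with the light-front equation

$$i\partial_z\Psi=\Big[H-\tfrac i2\rho(z)\sigma_n(b)\Big]\Psi,\qquad H=\frac1{2P}\sum_i\Big(-\frac{\nabla_i^2}{x_i}+\kappa^4x_ib_i^2-2\kappa^2\Big).\tag{4}$$

The distance $z$ is measured from the vertex, and $\rho=0$ for $z>L$. For $n=2$ this is the Hamiltonian of [13]. Each quark is an oscillator of mass $x_iP$ and frequency $\omega=\kappa^2/P$, and $H\psi_0=0$. The center of mass decouples. We define $\psi_0f_A$ as the overlap with $\psi_0$, at $z=L$, of the state that starts at $b$.

For the cross section we take the general two-gluon exchange form,

$$\sigma_n=\frac1{n-1}\sum_{i<j}\sigma(b_i-b_j),\qquad\sigma(b)=\int d\mu(q)\,(1-\cos q\cdot b).\tag{5}$$

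The measure $\mu$ is positive, finite and isotropic, with $k=\frac14\int q^2d\mu<\infty$. Then $\sigma(b)\le kb^2$, and $\sigma(b)/b^2\to k$ as $b\to0$. The choice $\sigma=kb^2$ of [4] is the limit of many soft exchanges.

**The filter.** Let each pair $i<j$ receive opposite kicks $(q,-q)$ at random, with Poisson rate $\rho(z)\,dz\,d\mu(q)/2(n-1)$. Let $q_i(z')$ be the kick given to quark $i$ at $z'$, and define

$$K_i(z)=\sum_{z'>z}q_i(z')\,e^{-i\omega(z'-z)} .$$

With brackets denoting the average over kicks, the exact filter is

$$f_A=\Big\langle\exp\Big[i\sum_ib_i\cdot K_i(0)-\frac i{2P}\sum_i\frac1{x_i}\int_0^L K_i\cdot K_i\,dz\Big]\Big\rangle .\tag{6}$$

To derive it, note that $-\rho\sigma_n/2$ is the integral of $e^{iq\cdot(b_i-b_j)}-1$ against the Poisson rate. This operator is bounded, so its Dyson series converges. The terms $-1$ exponentiate into the Poisson normalization. What remains is free evolution interrupted by factors $e^{iq\cdot(b_i-b_j)}$.

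Apply these operations to the final state, going backwards from $z=L$. On $\chi=\psi_0\exp(i\sum K_i\cdot b_i-Y)$ the Hamiltonian acts as

$$H\chi=\sum_i\Big(\frac{K_i\cdot K_i}{2x_iP}+i\omega K_i\cdot b_i\Big)\chi .$$

Between kicks, $K_i$ therefore rotates with frequency $\omega$, and $Y$ grows at the rate $i\sum K_i\cdot K_i/2x_iP$. A kick adds $q$ to $K_i$ and $-q$ to $K_j$. Starting from $K_i=Y=0$ gives Eq. (6).

Sending $P\to\infty$ at fixed $Q$ and $L$ recovers the eikonal filter. That limit is not available when $P\propto Q^2$, and we now isolate what it misses.

**Separating size from expansion.** The kicks have zero mean, so for any real function $F$

$$\Big\langle\Big|\sum_{z'}F(z')q_i(z')\Big|^2\Big\rangle=2k\int\rho F^2dz .\tag{7}$$

Let $K_i^0$ be $K_i$ at $\omega=0$, and put $X_i=\int_0^L|K_i^0|^2dz$. Define

$$g_L(x)=\Big\langle\exp\Big(-\frac i{2P}\sum_i\frac{X_i}{x_i}\Big)\Big\rangle,\qquad\lambda=\frac{\langle X_i\rangle}P=\frac{2k}P\int_0^L\rho(z)\,z\,dz .\tag{8}$$

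With $\nu=\sum1/x_i$ and $\hat b^2=\sum_{i<j}(b_i-b_j)^2/(n-1)$, the following bound holds at all energies:

$$\psi_0\,|f_A-g_L|\le\min\Big\{2,\ \tfrac12k\hat b^2\!\int\!\rho\,dz+(\lambda\nu\,\omega L)^{1/2}+\lambda\nu(\omega L)^2\Big\}.\tag{9}$$

To prove it, write $K_i(0)=C_i-iD_i$ with $C_i,D_i$ real. Direct integration gives ${\rm Im}\int K_i\cdot K_i\,dz=-D_i^2/\omega$. Completing the square in Eq. (6) then gives

$$\psi_0f_A=\Big\langle\psi_0(x,b-d)\,e^{i\sum b_i\cdot C_i}\,e^{-i\Theta}\Big\rangle,$$
$$d_i=\frac{D_i}{\kappa^2x_i},\qquad \Theta=\sum_i\frac{{\rm Re}\int K_i\cdot K_i\,dz}{2x_iP}.$$

Thus $|\psi_0f_A|\le1$, which gives the bound 2. We now make three replacements.

First, replace $\psi_0(x,b-d)$ by $\psi_0(x,b)$. The error is at most $\langle\kappa^2\sum x_id_i^2\rangle^{1/2}$. Equation (7) and $\sin^2\omega z\le\omega^2Lz$ bound this by $(\lambda\nu\,\omega L)^{1/2}$.

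Second, replace $\Theta$ by its value at $\omega=0$. For each quark,
$${\rm Re}\,(K\cdot K)-|K^0|^2=({\rm Re}K-K^0)\cdot({\rm Re}K+K^0)-({\rm Im}K)^2 .$$
By Eq. (7) and the Schwarz inequality, each term on the right has mean modulus at most $(\omega L)^2\langle|K^0|^2\rangle$. The error is at most $\lambda\nu(\omega L)^2$.

Third, replace $e^{i\sum b_i\cdot C_i}$ by one. Its sine part averages to zero, since reversing all kicks leaves $X_i$ unchanged. The error is at most $\frac12\langle(\sum b_i\cdot C_i)^2\rangle\le\frac12k\hat b^2\int\rho\,dz$. This completes the proof of Eq. (9).

**The joint limit.** Stretch a fixed bounded density profile, taking $L\to\infty$ with $P\propto Q^2\propto L^2$, so that $\lambda$ stays fixed. At fixed $x$ and $r$, both $\omega L$ and $\hat b^2\int\rho\,dz$ are $O(1/L)$. Equations (2) and (9) give $M-\int w\,g_L\,dx\to0$ by dominated convergence.

To find the limit of $g_L$, introduce independent planar Brownian motions $B_i(z)$, each component having covariance $\min(z,z')$. Since $X_i=\sum q_i(z)\cdot q_i(z')\min(z,z')$, Gaussian integration followed by the kick average gives, for $\tau>0$,

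$$\Big\langle\exp\Big(-\frac\tau{2P}\sum_i\frac{X_i}{x_i}\Big)\Big\rangle={\rm E}_B\exp\Big(-\frac12\int\rho\,\sigma_n(b(z))\,dz\Big),\qquad b_i(z)=\sqrt{\frac{\tau}{x_iP}}\,B_i(z).\tag{10}$$

After rescaling $z$ by $L$, each path has $b_i^2=O(L/P)\to0$. Hence $\sigma_n$ may be replaced by $k\hat b^2$, again by dominated convergence.

The quadratic form $\hat b^2$, written in the variables $\sqrt{x_i}\,b_i$, has $n-1$ nonzero eigenvalues $\nu_\alpha$. Its trace and principal minors give

$$n=2:\ \ \nu_1=\frac1{x\bar x};\qquad n=3:\ \ \nu_1+\nu_2=\sum_i\frac1{x_i},\quad\nu_1\nu_2=\frac3{4x_1x_2x_3}.\tag{11}$$

The Cameron–Martin formula [19] states that, for a planar Brownian motion and $V\ge0$,
$${\rm E}\exp\Big(-\tfrac12\int_0^LVB^2dz\Big)=\frac1{u(0)},$$
where $u''=Vu$, $u(L)=1$ and $u'(L)=0$. The limit of Eq. (10) is therefore $\prod_\alpha1/u_\alpha(0)$, with $V=\tau k\rho\nu_\alpha/P$.

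This is also the exact value of the left side when the $K_i^0$ are Gaussian processes with the same covariances. Convergence of Laplace transforms implies convergence in distribution, and so we may set $\tau=i$.

## 3 Results and Discussions

We have shown that in the joint limit

$$M\to\int dx\;w(x)\prod_\alpha\frac1{u_\alpha(0)},\qquad u_\alpha''=\frac{ik\nu_\alpha}P\,\rho(z)\,u_\alpha,\qquad u_\alpha(L)=1,\quad u_\alpha'(L)=0 .$$

For uniform matter this reads

$$\boxed{\,T(\lambda)=\Big|\int dx\;w(x)\prod_\alpha\frac1{\cosh\sqrt{i\lambda\nu_\alpha}}\Big|^2,\qquad\lambda=\frac{k\rho L^2}P\,}\tag{12}$$

The confinement scale, the large-$b$ cross section and the size of the hard vertex have all dropped out. Averaged over nuclei of fixed shape, $T_A$ is a function of $A^{2/3}/Q^2$. In the same limit the eikonal filter gives $T=1$ for every $\lambda$, so it misses the whole attenuation.

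Reference [4] observed that the limits of large $Q^2$ and large $A$ do not commute. Equation (12) is the function that connects them.

To study small $\lambda$, let $\xi_i=X_i/\langle X_i\rangle$ in the Gaussian limit. For any density profile,

$$M=\int dx\,w(x)\,\Big\langle\exp\Big(-\frac{i\lambda}2\sum_i\frac{\xi_i}{x_i}\Big)\Big\rangle .\tag{13}$$

The $\xi_i$ are positive and independent of $x$. They have a common law with mean one and finite moments of all orders. For the pion $\xi_1=\xi_2$.

In uniform matter $\langle e^{-\tau\xi/2}\rangle=1/\cosh\sqrt\tau$. The moments of this law are known [20]:

$$\langle\xi^a\rangle=\frac4\pi\Big(\frac8{\pi^2}\Big)^a\Gamma(1+a)\,\beta(1+2a),\qquad\beta(s)=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^s}.\tag{14}$$

We will also use the identity $1-T=2(1-{\rm Re}\,M)-|1-M|^2$ and the integral

$$J(a)=\int_0^\infty v^{a-1}\Big(1-\cos\frac1v\Big)dv=\frac\pi{2\,\Gamma(1+a)\sin(\pi a/2)},\qquad0<a<2 .\tag{15}$$

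**The pion.** Let $\phi$ be continuous and symmetric, and put $N=\int\phi\,dx/x\ne0$. Suppose that $\phi(x)/N\simeq c_0x^a$ as $x\to0$. Then

$$1-{\rm Re}\,M=\langle\Phi(\lambda\xi/2)\rangle,\qquad\Phi(y)=\frac1N\int_0^{1/2}\frac{\phi(x)}{x\bar x}\Big(1-\cos\frac y{x\bar x}\Big)dx .$$

For $0<a<2$, the substitution $x=yv$ shows that $|\Phi(y)|\le{\rm const}\cdot y^a$ for all $y$, and that $\Phi(y)/y^a\to c_0J(a)$ as $y\to0$. The limit can therefore be taken inside the average.

The inequality $|1-e^{-i\theta}|\le2\theta^{a'}$ gives $|1-M|=O(\lambda^{a'})$ for every $0<a'<\min(a,1)$. Choosing $a'>a/2$ shows that $|1-M|^2$ is negligible. Hence

$$\boxed{\,1-T\simeq2c_0\,J(a)\,\langle\xi^a\rangle\,(\lambda/2)^a,\qquad0<a<2\,}\tag{16}$$

For $a=2$ one has $\Phi(y)=\frac12c_0y^2\ln(1/y)\,[1+o(1)]$ and $|1-M|=O(\lambda)$. This gives $1-T\simeq\frac14c_0\langle\xi^2\rangle\lambda^2\ln(1/\lambda)$. For $a>2$ the Taylor expansion of Eq. (13) is valid to second order, and $1-T=O(\lambda^2)$.

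In uniform matter we obtain the following laws.

| $\phi(x)$ | $c_0$ | $1-T$ as $\lambda\to0$ |
|---|---|---|
| $(8/\pi)\sqrt{x\bar x}$ | $2/\pi$ | $16\sqrt2\,\beta(2)\sqrt\lambda/\pi^2\approx2.10\sqrt\lambda$ |
| $30x\bar x(1-2x)^2$ ($CZ$ [21]) | 6 | $3\pi\lambda$ |
| $6x\bar x$ (asymptotic) | 2 | $\pi\lambda$ |
| $30x^2\bar x^2$ | 12 | $5\lambda^2\ln(1/\lambda)$ |

The ordering seen numerically in [4,5] thus becomes a quantitative law. The endpoint sets the power of $Q^2$ as well as the slope.

For $a=1$, Eq. (16) involves only $\langle\xi\rangle=1$ and becomes a sum rule:

$$1-T\simeq\frac{\pi c_0k}P\int\rho(z)\,z\,dz .\tag{17}$$

It is linear in the density. The endpoint configurations that produce it scatter many times, but all multiple-scattering terms cancel at this order.

The sum rule also holds for a finite nucleus as $P\to\infty$, for any $\mu$ and $\kappa$, if the source is pointlike. Indeed, the argument above needs only the mean of $\xi$, so it applies to $g_L$. At $b=0$ the first replacement in the proof of Eq. (9) costs at most $\lambda\nu\omega L/2$. Confinement then changes $M$ only by $O(P^{-2}\ln P)$.

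The quantum diffusion model takes $\sigma(z)=\sigma_{\pi N}\,z\,\Delta M^2/2P$ at small $z$. Its leading attenuation agrees with Eq. (17), for every density profile, precisely when

$$\sigma_{\pi N}\,\Delta M^2=2\pi c_0k .\tag{18}$$

For the asymptotic amplitude and $\sigma_{\pi N}=25$ mb, the value $\Delta M^2=0.7$ GeV$^2$ used in [14] corresponds to $k\approx3.6$.

At each fixed $x$ the attenuation does start quadratically, as found in [13]. Its coefficient is proportional to $1/(x\bar x)^2$, however, and the average of this with $w$ diverges for $a\le2$. This is how Eq. (17) escapes the argument of [14].

**The proton.** Let quarks 1 and 3 carry the helicity of the proton. Up to a factor that cancels in $w$, the $LB$ kernel [18] is $\sum_je_j[T_j(x,y)+T_j(y,x)]$, where

$$T_1=\frac1{x_2x_3\bar x_3\,y_2y_3\bar y_1}-\frac1{x_3\bar x_1^2\,y_3\bar y_1^2}-\frac1{x_2\bar x_1^2\,y_2\bar y_1^2},\qquad T_2=-\frac1{x_1x_3\bar x_1\,y_1y_3\bar y_3},$$

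and $T_3=T_1(1\leftrightarrow3)$. Take $\phi=x_1x_2x_3\,p(x)$, where $p$ is any polynomial that gives a nonzero form factor.

Then $w$ is a sum of polynomials multiplied by $1/\bar x_l$ or by $x_j/\bar x_l^2$, with $j\ne l$. In each term set $x_l=1-s$, $x_i=st$ and $x_j=s(1-t)$. The term becomes $h(s,t)\,ds\,dt$ on the unit square, with $h$ a polynomial.

Let $W(x)$ be the sum of the three one-quark marginals of $w$. The marginal of quark $l$ is a polynomial. For quark $i$, a monomial $s^et^f$ contributes $(x^f-x^e)/(e-f)$, or $x^e\ln(1/x)$ if $e=f$. Quark $j$ is similar. Therefore

$$W(x)=c_1\ln(1/x)+c_0+\epsilon(x),\tag{19}$$

where $\epsilon$ is bounded and vanishes as $x\to0$. The logarithm comes from the corners where two quarks are slow. The result is

$$\boxed{\,1-T=\frac\pi2\lambda\Big\{c_1\Big[\ln\frac2\lambda+1-\gamma_E-\langle\xi\ln\xi\rangle\Big]+c_0\Big\}+o(\lambda)\,}\tag{20}$$

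To prove this we first show that the quarks contribute separately. Put $\theta_i=\lambda\xi_i/2x_i$, $\delta=\frac\lambda2\max_i\xi_i$ and $[\theta]=\min(1,\theta)$. Define

$$\Delta(\theta,\theta')=(1-\cos(\theta+\theta'))-(1-\cos\theta)-(1-\cos\theta').$$

This equals $\sin\theta\sin\theta'-(1-\cos\theta)(1-\cos\theta')$, so $|\Delta|\le5[\theta][\theta']$. The difference between $1-\cos\sum\theta_i$ and $\sum(1-\cos\theta_i)$ is $\Delta(\theta_l,\theta_i+\theta_j)+\Delta(\theta_i,\theta_j)$.

The first piece is bounded by $5\,[\delta/(1-s)]\,[\delta/st(1-t)]$. Splitting the integral at $s=1/2$ shows that it contributes $O(\delta^2\ln^2\delta)$ as $\delta\to0$.

In the second piece substitute $s=\delta v$. The integrand is dominated by a constant times $[1/vt]\,[1/v(1-t)]$, which is integrable over $v>0$ and $0<t<1$. The integral divided by $\delta$ therefore tends to
$$\int_0^1 dt\,h(0,t)\int_0^\infty dv\,\Delta .$$
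The inner integral is zero, because $\int_0^\infty(1-\cos(y/v))\,dv=\pi y/2$ is linear in $y$.

Both pieces are thus $o(\delta)$, and both are bounded by a constant times $\delta$ for all $\delta$. Averaging over the $\xi_i$ gives

$$1-{\rm Re}\,M=\Big\langle\int_0^1W(x)\Big(1-\cos\frac{\lambda\xi}{2x}\Big)dx\Big\rangle+o(\lambda).$$

Now insert Eq. (19), and use Eq. (15) and its derivative at $a=1$. With $y=\lambda\xi/2$, the $x$ integral is
$$\tfrac\pi2\,y\,\{c_1[\ln(1/y)+1-\gamma_E]+c_0\}.$$
The remainder is $o(y)$ and is bounded by a constant times $y+y^2$, so its average is $o(\lambda)$. Finally, $\int|w|\,\nu^{3/4}dx<\infty$ gives $|1-M|^2=O(\lambda^{3/2})$. This proves Eq. (20).

The constants are elementary. For $p=p_1x_1+p_2x_2+p_3x_3$, five functions occur:

| $w_j$ | $I_j=36\int w_j\,dx_1dx_2$ | $c_1$ | $c_0$ |
|---|---|---|---|
| $w_1=p\,x_1/\bar x_3$ | $4p_1+2p_2+3p_3$ | 0 | $(5p_1+p_2+3p_3)/6$ |
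| $w_2=p\,x_1x_2/\bar x_1^2$ | $6p_1+2p_2+p_3$ | $p_1$ | $(p_2-3p_1)/2$ |
| $w_3=p\,x_1x_3/\bar x_1^2$ | $6p_1+p_2+2p_3$ | $p_1$ | $(p_3-3p_1)/2$ |
| $w_4=p\,x_2/\bar x_1$ | $3p_1+4p_2+2p_3$ | 0 | $(3p_1+5p_2+p_3)/6$ |
| $w_5=p\,x_2/\bar x_3$ | $2p_1+4p_2+3p_3$ | 0 | $(p_1+5p_2+3p_3)/6$ |

The kernels $T_1$ and $T_2$ give the weights

$$U_1[p]=(I_2+I_3)w_1+(I_1-2I_2)w_2+(I_1-2I_3)w_3,\qquad U_2[p]=-I_5w_4-I_4w_5 .$$

Let $\tilde p=p(1\leftrightarrow3)$. The flavor components $uud$, $duu$ and $udu$ have polynomials $p$, $\tilde p$ and $-(p+\tilde p)$. Summing with the quark charges gives, up to relabeling of the quarks,

$$w\propto4U_1[p]+4U_2[p]-2U_1[\tilde p]+4U_1[p+\tilde p]-U_2[p+\tilde p].$$

As a check, the integral vanishes for constant $p$, which is the known zero of the proton form factor for the asymptotic amplitude.

For the Bolz–Kroll amplitude [22], $p=1+3x_1$, so $(p_1,p_2,p_3)=(4,1,1)$. The terms are:

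| | $U_1[p]$ | $U_2[p]$ | $U_1[\tilde p]$ | $U_1[p+\tilde p]$ | $U_2[p+\tilde p]$ | weighted sum |
|---|---|---|---|---|---|---|
| $36\int$ | $-648$ | $-540$ | $234$ | $-252$ | $-2178$ | $-4050$ |
| $c_1$ | $-264$ | 0 | $-18$ | $-420$ | 0 | $-2700$ |
| $c_0$ | $579$ | $-81$ | $81$ | $1045.5$ | $-330$ | $6342$ |

After normalization, $c_1=24$ and $c_0=-4228/75$. In uniform matter Eq. (14) gives $\langle\xi\ln\xi\rangle\approx0.278$, and so

$$1-T_p\simeq12\pi\lambda\,\ln(0.22/\lambda).\tag{21}$$

At equal $\lambda$ this exceeds the attenuation of an asymptotic pion by the factor $12\ln(0.22/\lambda)$. The proton therefore becomes transparent much later than the pion, even though both are produced at short distance.

For orientation, take $k=3.6$, $\rho=0.16$ fm$^{-3}$, $L=2$ fm and $P=8.5$ GeV, near the highest point of [3]. Then $\lambda\approx0.05$. The leading pion term is below $0.2$, while the right side of Eq. (21) exceeds one. The proton is far outside the regime where its attenuation is a small correction.

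**The effective cross section.** Define $\sigma_{eff}$ as the constant cross section that reproduces $T_A$ at fixed normalization. In a uniform sphere of radius $R_A$, the path length has the distribution $(3/4R_A)(1-L^2/4R_A^2)$. Equation (12) then gives

$$T_A=\frac34\int_0^2dv\,\Big(1-\frac{v^2}4\Big)T(\Lambda v^2),\qquad\Lambda=\frac{k\rho R_A^2}P .$$

We have
$$|\cosh\sqrt{iy}|^2=\tfrac12\big(\cosh\sqrt{2y}+\cos\sqrt{2y}\big)\ge1+y^2/6,$$
and the largest $\nu_\alpha$ is at least 4. Hence $C_w=\int_0^\infty T(v^2)\,dv$ is finite. It is positive because $T$ is continuous and $T(0)=1$.

By dominated convergence, $T_A\simeq3C_w/(4\sqrt\Lambda)$ as $\Lambda\to\infty$. A constant cross section gives $3/(4R_A\rho\sigma_{eff})$ in the opaque limit. In nuclear matter, therefore,

$$\boxed{\,\sigma_{eff}\simeq\frac1{C_w}\sqrt{\frac k{\rho P}}\ \propto\ \frac1Q\,}\tag{22}$$

for both pions and protons. The eikonal filter depends on $L/Q^2$ and gives $1/Q^2$ instead. For the asymptotic pion, the Schwarz inequality and the bound above give $C_w\le6^{1/4}\pi^2/(16\sqrt2)$. The coefficient $1/C_w$ is then at least $1.46$.

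**Limitations.** Equation (4) keeps only valence quarks and conserves their momentum fractions. It omits gluon radiation during propagation and the logarithmic running of $k$. The proton weight is that of leading order and can change sign, so the values and signs of $c_0$ and $c_1$ depend on the distribution amplitude.

The small-$\lambda$ laws are taken after the joint limit. At fixed $A$, the size of the vertex adds a contribution bounded through the first term of Eq. (9). For a pion with $a=1$ this is $O(k\rho L\ln^2Q/Q^2)$, which is of relative order $\ln^2Q/(mL)$ compared with Eq. (17). It need not be small in a light nucleus, and Sudakov suppression also acts at very small $x$. We therefore claim no fit to the carbon data. A comparison at finite $A$ should start from Eq. (6), which is exact within Eq. (4) at all energies.
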